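\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Cr}{\mathcal{C}_r}

\title{Generic subrank by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Pielasa, Šafránek and Shatsila for the generic subrank of tensors of any order and shape. Their combinatorial algorithm is replaced by a count of low-rank matrices with prescribed zeros. The same count gives the dimension of the set of tensors of subrank at least $r$, in every characteristic.
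\end{abstract}

\section{Introduction}

The subrank of a tensor is the size of the largest unit tensor that can be obtained from it by applying a linear map to each factor. It goes back to Strassen's work on matrix multiplication \cite{Str87}, where it measures how many independent scalar multiplications a bilinear map can perform.

This note concerns the \textit{generic subrank} $Q(n_1,\ldots,n_k)$ of the space $K^{n_1,\ldots,n_k}=K^{n_1}\otimes\cdots\otimes K^{n_k}$ over an infinite field $K$. Writing $\Cr$ for the set of tensors of subrank at least $r$, it is the largest $r$ for which $\Cr$ is Zariski-dense. If $K$ is algebraically closed, this is the subrank of every tensor in a non-empty open set (see Remark~\ref{fields}).

The work of Bürgisser \cite{Bur90} and Strassen \cite{Str91} gave $Q(n,n,n)\leq n^{2/3+o(1)}$. Derksen, Makam and Zuiddam \cite{DMZ} found the true order of growth for every $k$. They also proved that $Q(n,n,n)\leq\lfloor\sqrt{3n-2}\rfloor$ and conjectured equality. Pielasa, Šafránek and Shatsila \cite{PSS} proved this conjecture, together with its analogue for all orders and shapes. Our aim is to give a simpler proof of their result.

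\subsection{Results}

The following theorem is the main result of \cite{PSS}. Its upper bound is \cite[Theorem 1.5]{DMZ}.

\begin{theorem}
\label{main}
Let $K$ be an infinite field, let $k\geq 3$ and let $n_1,\ldots,n_k$ be positive integers. Then
$$Q(n_1,\ldots,n_k)=\min\left\{n_1,\ldots,n_k,\left\lfloor (n_1+\cdots+n_k-k+1)^{\frac{1}{k-1}}\right\rfloor\right\}.$$
In particular, $Q(n,n,n)=\lfloor\sqrt{3n-2}\rfloor$.
\end{theorem}

It costs nothing extra to find the codimension of every $\Cr$, so this is what we prove. The case of positive codimension appears in \cite[Section 4]{PSS}, where it is stated in characteristic $0$.

\begin{theorem}
\label{dimension}
Let $K$ be an infinite field, let $k\geq 3$ and let $1\leq r\leq n_1,\ldots,n_k$. Then
$$\codim\Cr=r\cdot\max\left\{0,\ r^{k-1}-(n_1+\cdots+n_k-k+1)\right\}.$$
\end{theorem}

Like \cite{PSS}, we start from the parametrisation of $\Cr$ and the computation of its differential in \cite{DMZ}, both of which we reprove. The difficulty is to show that this differential has the expected rank. In \cite{PSS} this is done by finding a monomial that occurs exactly once in a large minor. The rows are grouped into orbits of a cyclic group and the orbits into blocks. One procedure crosses out a block, and a second one selects the next block.

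We need no minors, orbits or algorithm. A linear form that annihilates the image of the differential is a tensor with certain prescribed zeros. We show that such tensors with a flattening of rank $\rho$ depend on at most $\rho N$ parameters, where $N$ is the number of free entries in one slice (Lemma~\ref{key}). If $\rho$ is the smallest flattening rank, then the tensor imposes at least $\rho D$ conditions on the point where the differential is taken, with $D=\sum_t(n_t-r)$. It only remains to compare $N$ with $D$ (Proposition~\ref{count}). All orders and shapes are treated at once, and one sees why only the sum of the $n_t$ matters.

Sorting the annihilating forms by the rank of an associated matrix is a known technique. We take it from the study of linear spaces on complete intersections by Debarre and Manivel \cite[Section 2]{DM}, who credit ideas of Kollár. They too count matrices of rank $\rho$ by expressing all rows through $\rho$ of them. The new observation here is that the prescribed zeros cancel the whole contribution of the coefficients in these expressions.

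\section{Main result}

\subsection{Set-up}

We use two standard facts about a morphism of varieties over an algebraically closed field, both valid in any characteristic. One is the fibre dimension theorem. The other is that, if the source is smooth and irreducible, the dimension of the image is at least the rank of the differential at any point.

Write $[n]=\{1,\ldots,n\}$ and $I_r=\sum_{i=1}^r e_i^{\otimes k}$. By definition, a tensor $T\in K^{n_1,\ldots,n_k}$ lies in $\Cr$ if $(A_1\otimes\cdots\otimes A_k)T=I_r$ for some $r\times n_t$ matrices $A_t$. These matrices must have rank $r$, because every flattening of $I_r$ does. In particular, $\Cr$ is empty if $r>\min_t n_t$.

Fix $k\geq 3$ and $1\leq r\leq\min_t n_t$. Let $X\subseteq K^{n_1,\ldots,n_k}$ be the affine space of tensors that agree with $I_r$ on the corner $[r]^k$, and let $G=\prod_t\GL_{n_t}(K)$. Completing each $A_t$ to an invertible matrix, we see that $\Cr$ is the image of
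$$\psi\colon G\times X\to K^{n_1,\ldots,n_k},\qquad (g,T)\mapsto gT=(g_1\otimes\cdots\otimes g_k)T.$$

\begin{remark}
\label{fields}
Dimensions always refer to Zariski closures over $\overline K$. The source of $\psi$ is open in an affine space and $K$ is infinite, so its $K$-points are dense in its $\overline K$-points. Hence $\Cr(K)$ is dense in $\Cr(\overline K)$, and it suffices to prove both theorems over $\overline K$.

Over $\overline K$ the sets $\Cr$ are constructible, so the generic subrank is attained on a non-empty open set. Over other fields there may be no such open set, as happens for $\mathbb R^{2,2,2}$ (see \cite{BDE}). This is why we define the generic subrank by density, as in \cite[Remark 2.1]{PSS}.
\end{remark}

From now on $K$ is algebraically closed. Let $P\subseteq[r]^k$ be the set of tuples in which no value occurs more than $k-2$ times, and let $L$ be the linear space of tensors supported on $P$. For $k=3$, the set $P$ consists of the triples with distinct entries. The complement of $P$ in $[r]^k$ consists of $r$ constant tuples and $kr(r-1)$ tuples with exactly one deviating entry. By symmetry, the number of tuples in $P$ with a given value in a given place is therefore
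$$N:=|P|/r=r^{k-1}-k(r-1)-1.$$
Put
$$D:=\sum_{t=1}^k(n_t-r),\qquad \delta:=r\cdot\max\{0,N-D\}.$$
Since $N-D=r^{k-1}-(\sum_t n_t-k+1)$, Theorem~\ref{dimension} says that $\codim\Cr=\delta$.

For a tensor $T$, let the \textit{slice} $T^{t,s}\in(K^r)^{\otimes(k-1)}$ consist of the entries of $T$ whose $t$-th index is $s$ and whose other indices lie in $[r]$. We identify tensors with linear forms through the pairing $\langle F,T\rangle=\sum_pF_pT_p$. For $T\in X$, let $\mathcal A(T)$ be the space of linear forms that vanish on the image of the differential $d\psi_{(\mathrm{id},T)}$. The next lemma is the dual form of the computation behind \cite[Theorem 3.9]{DMZ}.

\begin{lemma}
\label{differential}
The space $\mathcal A(T)$ consists of the tensors $F\in L$ such that
\begin{equation}
\label{orth}
\langle F^{t,m},T^{t,s}\rangle=0\qquad\text{for all } t\in[k],\ m\in[r],\ r<s\leq n_t.
\end{equation}
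\end{lemma}

\begin{proof}
The directions along $X$ give all tensors that vanish on $[r]^k$. So $F$ annihilates them exactly when it is supported on $[r]^k$. The directions along $G$ are spanned by the matrix units $E_{ms}$, acting on $T$ in one factor $t$. Such a unit moves the entries with $t$-th index $s$ to the positions with $t$-th index $m$, and puts zeros elsewhere. Thus the remaining conditions are $\langle F^{t,m},T^{t,s}\rangle=0$ for all $t\in[k]$, $m\in[r]$ and $s\in[n_t]$. For $s\leq r$ we have $T^{t,s}=e_s^{\otimes(k-1)}$, and the condition says that $F$ vanishes at $(s,\ldots,s,m,s,\ldots,s)$, with $m$ in place $t$. These tuples make up the complement of $P$ in $[r]^k$.
\end{proof}

\subsection{Dimension count}

For $F\in L$, let $\rk_tF$ be the rank of its $t$-th flattening, that is, of the $r\times r^{k-1}$ matrix with rows $F^{t,1},\ldots,F^{t,r}$. A matrix of rank $\rho$ is described by $\rho$ of its rows and by the coefficients that express the other rows through them. We show that in $L$ each non-zero coefficient also imposes one equation on the chosen rows.

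\begin{lemma}
\label{key}
For $t\in[k]$ and $0\leq\rho\leq r$ we have $\dim\{F\in L\mid\rk_tF\leq\rho\}\leq\rho N$.
\end{lemma}

\begin{proof}
We may assume that $t=1$ and $P\neq\emptyset$. View $F$ as a matrix $(F_{i,y})$ with $i\in[r]$ and $y\in[r]^{k-1}$, and call the entries indexed by $P$ \textit{free}. Each row has $N$ free entries, and its other entries are zero.

To each ordered pair $(m,i)$ of distinct rows we assign the column
$$y(m,i)=(m,\ldots,m,\ell),\qquad\text{where $\ell$ follows $i$ in the cyclic order on }[r]\setminus\{m\}.$$
Different pairs get different columns. In column $y(m,i)$, the entry in row $m$ is zero, while the entry in row $i$ is free. Indeed, the index $(i,m,\ldots,m,\ell)$ contains $m$ exactly $k-2$ times and any other value at most twice, so it lies in $P$ if $k\geq4$. If $k=3$, then $P\neq\emptyset$ forces $r\geq3$, so $i,m,\ell$ are distinct.

Now suppose $\rk_1F\leq\rho$. Choose a set $J$ of $\rho$ rows that span the row space, and write
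$$F_{m,y}=\sum_{j\in J}c_{mj}F_{j,y}\qquad\text{for all $m\notin J$ and all $y$}.$$
Let $S$ be the set of pairs $(m,i)$ with $c_{mi}\neq0$. There are finitely many possibilities for $J$ and $S$, so we may fix them. Then $F$ is a polynomial function of the $|S|$ non-zero coefficients and the $\rho N$ free entries in the rows of $J$. For each $(m,i)\in S$, the zero in row $m$ and column $y(m,i)$ gives
$$\sum_{j\in J}c_{mj}F_{j,y(m,i)}=0.$$
For any fixed values of the coefficients, this is a linear equation in those $\rho N$ entries. It is non-trivial, because the free entry $F_{i,y(m,i)}$ has coefficient $c_{mi}\neq0$. The $|S|$ equations involve different columns, so they are independent. Hence the parameters range over a variety of dimension at most $|S|+(\rho N-|S|)=\rho N$.
\end{proof}

\begin{example}
Let $k=3$ and $r=4$, so that $N=6$. With its zero columns omitted and its free entries marked by stars, the matrix is
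$$\begin{array}{c|cccccccccccc}
 &12&13&14&21&23&24&31&32&34&41&42&43\\ \hline
1&0&0&0&0&*&*&0&*&*&0&*&*\\
2&0&*&*&0&0&0&*&0&*&*&0&*\\
3&*&0&*&*&0&*&0&0&0&*&*&0\\
4&*&*&0&*&*&0&*&*&0&0&0&0
\end{array}$$
Suppose that rows $3$ and $4$ are combinations of rows $1$ and $2$, with all four coefficients non-zero. The zeros of row $3$ in columns $32,34$ and of row $4$ in columns $42,43$ give four independent equations on the twelve stars of the first two rows. This leaves at most $4+12-4=2N$ parameters.
\end{example}

\begin{proposition}
\label{count}
For a generic $T\in X$ we have $\dim\mathcal A(T)\leq\delta$.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq L\times X$ be the closed set of pairs $(F,T)$ that satisfy \eqref{orth}. Partition $L$ into the locally closed sets
$$L_\rho=\{F\in L\mid\min\nolimits_t\rk_tF=\rho\},\qquad 0\leq\rho\leq r.$$
By Lemma~\ref{key}, $\dim L_\rho\leq\rho N$.

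Fix $F\in L_\rho$. There are $D$ slices $T^{t,s}$ with $s>r$. They consist of disjoint sets of coordinates of $X$, since each of their entries has exactly one index larger than $r$. On each of these slices, \eqref{orth} imposes $\rk_tF\geq\rho$ independent linear conditions. So the fibre of $\Gamma$ over $F$ has dimension at most $\dim X-\rho D$. Therefore
$$\dim\Gamma\leq\max_{0\leq\rho\leq r}\,(\rho N+\dim X-\rho D)=\dim X+\delta.$$
It follows that the fibre of $\Gamma$ over a generic $T\in X$ has dimension at most $\delta$. By Lemma~\ref{differential}, this fibre is $\mathcal A(T)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{dimension}]
By Proposition~\ref{count}, the differential of $\psi$ has rank at least $\prod_tn_t-\delta$ at some point. Hence $\codim\Cr\leq\delta$.

For the opposite inequality we repeat the argument of \cite{DMZ}. Let $H\subseteq G$ be the subgroup of tuples $h$ with
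$$h_t=\begin{pmatrix}\Lambda_t&0\\ \ast&\ast\end{pmatrix},\qquad \Lambda_t\in\GL_r(K)\text{ diagonal},\qquad\Lambda_1\cdots\Lambda_k=\mathrm{id}.$$
It preserves $X$ and has dimension $\sum_tn_t(n_t-r)+(k-1)r$. Since $\psi(gh^{-1},hT)=\psi(g,T)$, every non-empty fibre of $\psi$ contains a copy of $H$. Thus
$$\dim\Cr\leq\dim X+\dim G-\dim H=\prod_tn_t-r^k+r\sum_tn_t-(k-1)r=\prod_tn_t-r(N-D).$$
As a codimension is non-negative, $\codim\Cr\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r>\min_tn_t$ the set $\Cr$ is empty. For $1\leq r\leq\min_tn_t$, Theorem~\ref{dimension} shows that it is dense if and only if $r^{k-1}\leq n_1+\cdots+n_k-k+1$. The largest such $r$ is the stated minimum.
\end{proof}

\section{Further research directions}

Biaggi, Draisma, de Nooij and van Santen \cite{BDNS} have determined the asymptotic growth of the generic \textit{symmetric} subrank. They ask whether their upper bound for cubic forms is exact \cite[Remark 3.7]{BDNS}. The annihilating forms in that problem are symmetric tensors supported on $P$, so it is natural to look for a symmetric version of Lemma~\ref{key}. Our proof of the lemma does not carry over word for word, because different columns of a symmetric flattening share entries.

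\end{document}
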